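\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\kn}{$K3^{[n]}$ type}

\begin{document}
\title[Symplectic birational transformations in $K3^{[n]}$ type]{Finite groups of symplectic birational transformations of manifolds of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group of symplectic birational transformations of a manifold of \kn{} embeds in Conway's group $Co_0$, whatever its action on the discriminant group, and that $Co_1$ does not suffice. We characterise the groups that occur in terms of the Leech lattice. Their largest order is $491520$, and the orders of their elements are exactly $1,\dots,12,14,15,18,24,30$.
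\end{abstract}
\maketitle

\section*{Introduction}

Mukai's theorem places the finite symplectic automorphism groups of $K3$ surfaces inside $M_{23}$. Mongardi \cite{mon} found its analogue for a manifold $X$ of \kn: a finite group $G$ of symplectic automorphisms embeds in $Co_1$, and its coinvariant lattice $S_G(X)$ is a coinvariant lattice of the Leech lattice $\Lambda$. He and Huybrechts \cite{huy} gave a sufficient condition for a subgroup of the Conway group to occur. Fu, Wang and Zheng \cite{fwz} have recently proved Mongardi's conjecture that this condition is necessary. The case $n=2$ was classified by H\"ohn and Mason \cite{hm2}.

These results rest on the fact that $G$ is \emph{stable}, that is, it acts trivially on the discriminant group of $H^2(X,\Z)$ (see \cite{mon,fwz2}). For $n\geq3$ this fails for birational transformations, see Dutta, Mattei and Prieto-Monta\~nez \cite{dmp}. The coinvariant lattice of a nonstable group in the Mukai lattice is indefinite, so it cannot be embedded in $\Lambda$. Billi, Muller and Wawak \cite{bmw} classified the stable birational groups for $n=3$ by computer, and pointed out that Leech pairs do not suffice for the others.

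Here we treat all finite groups of symplectic birational transformations, for all $n\geq 2$. Such a group $G$ acts on the discriminant group by a character $\chi\colon G\to\{\pm1\}$, whose kernel we call $G_0$. The case of automorphisms in the following statement is Mongardi's theorem.

\begin{thmnn}
Let $G$ be a finite group of symplectic birational transformations of a manifold $X$ of \kn. There is an embedding $G\subset Co_0$ such that $S_{G_0}(X)\cong S_{G_0}(\Lambda)$. Unless $G=G_0\times\Z/2\Z$, the group $G$ also embeds in $Co_1$. There is a group of order $3072$ which occurs for infinitely many $n$ and is not isomorphic to a subgroup of $Co_1$.
\end{thmnn}

See Theorems \ref{thm:embed} and \ref{thm:notco1}. For the converse, a subgroup of $Co_0$ does not carry enough information. We use a \emph{Conway datum}: an affine action of $G$ on $\Lambda$, faithful on $G_0$, together with an invariant $ADE$ diagram of Leech roots. A datum defines an action of $G$ on $\Lambda\oplus U$, with a negative definite invariant lattice $K$ and a hyperbolic $\chi$-eigenlattice $N$ (Definition \ref{defn:datum}).

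\begin{thmnn}
A pair $(G,\chi)$ with $\chi\neq1$ occurs for some $n$ if and only if it has a Conway datum such that:
\begin{itemize}
\item $\rk K\geq5$, and $K\otimes\Z_p$ contains $U\otimes\Z_p$ for every prime $p$;
\item if $N=\Z v$ has rank one, then either $v^2\geq6$, or $v^2=4$ and $v$ is not a sum of two isotropic vectors of $K^\perp$.
\end{itemize}
\end{thmnn}

See Theorem \ref{thm:criterion}, which also describes the possible $n$. The easier case $\chi=1$ is Proposition \ref{prop:stable}. The criterion is a finite check for each $G$, but we do not enumerate the maximal groups that pass it. We do determine the largest order and all the cyclic groups.

\begin{thmnn}
Let $X$ range over all manifolds of \kn, $n\geq2$.
\begin{itemize}
\item The largest order of a finite group of symplectic birational transformations is $491520$. It is attained exactly for $n=3$ and $n=5$.
\item The largest order of an arbitrary finite subgroup of $\Bir(X)$ is $1966080$.
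\item The finite orders of symplectic birational transformations are exactly
\[1,\ 2,\ \dots,\ 12,\ 14,\ 15,\ 18,\ 24,\ 30.\]
\end{itemize}
\end{thmnn}

See Theorems \ref{thm:bound} and \ref{thm:orders}. The last three orders do not occur for automorphisms.

The passage from the Mukai lattice to $\Lambda\oplus U$ is due to Gaberdiel, Hohenegger and Volpato \cite{ghv}, following Kond\=o's approach to $K3$ surfaces, and it is used in \cite{huy,mon}. In those papers the group preserves a Weyl chamber. Our groups need not do so. After twisting by $\chi$, however, they move a suitable chamber only by the longest element of a finite Weyl group. The use of finite subdiagrams of Leech roots and of their opposition involutions goes back to Borcherds \cite{bor}.

Sections \ref{sec:k3n} and \ref{sec:lattice} contain preliminaries. Section \ref{sec:to} gives the embedding in $Co_0$, and Section \ref{sec:from} gives the criterion. The extremal groups are constructed in Section \ref{sec:extremal}, and the orders are classified in Section \ref{sec:orders}. The appendix states the facts about $\Lambda$ that we take from the literature.

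\section*{Notations}
All lattices are even. The Leech lattice $\Lambda$ is negative definite, the lattices $A_k,D_k,E_k$ are positive definite, and $B(m)$ is $B$ with its form multiplied by $m$. A \emph{root} is a vector of square $-2$. We write $L=U^4\oplus E_8(-1)^2$ for the Mukai lattice, $\Gamma=\Lambda\oplus U$, and $A_B=B^\vee/B$. If $G$ acts on $B$, then $T_G(B)$ is the invariant lattice and $S_G(B)$ is its orthogonal complement. We put $S_G(X)=S_G(H^2(X,\Z))$. We write $B\sim B'$ if $B\otimes\Z_p\cong B'\otimes\Z_p$ for all primes $p$; such lattices have the same discriminant form. Birational means bimeromorphic when $X$ is not projective, and $\Bir_s(X)$ is the group of birational transformations fixing the symplectic form $\sigma_X$.

\section{Manifolds of \kn}\label{sec:k3n}

Let $X$ be of \kn, $n\geq2$. Markman's embedding \cite[Corollary 9.5]{mar} identifies $H^2(X,\Z)$ with $v^\perp\subset L$, where $v$ is primitive and $v^2=2n-2$.

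\begin{defn}
A vector $w$ is \emph{exceptional} for $v$ if the pair $(w^2,(w,v))$ is $(-2,0)$, $(0,1)$ or $(0,2)$.
\end{defn}

We use the Torelli theorem of Huybrechts, Markman and Verbitsky in the following form. See \cite[Sections 5, 6 and 9]{mar}, and \cite[Theorem 12.3]{bm} for the description of the walls in terms of $L$.

\begin{thm}\label{thm:torelli}
\begin{enumerate}
\item The monodromy operators are the isometries of $v^\perp$ that preserve the orientation of positive three-spaces and act as $\pm1$ on the discriminant group. The group $\Bir(X)$ acts faithfully on $v^\perp$ by monodromy Hodge isometries.
\item $\Bir(X)$ preserves the fundamental exceptional chamber. This is a nonempty convex subcone of the positive cone, and it meets no hyperplane $w^\perp$ with $w$ exceptional and $(w,\sigma_X)=0$.
\item If $X$ is projective, this cone is one of the chambers cut out by those hyperplanes. The monodromy Hodge isometries permute the chambers transitively, and the stabiliser of the fundamental one is $\Bir(X)$.
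\item For every primitive $v\in L$ with $v^2>0$, every $\sigma\in v^\perp\otimes\C$ with $\sigma^2=0$ and $(\sigma,\bar\sigma)>0$ is the period of some $X$.
\end{enumerate}
\end{thm}

Let $\chi$ be the character of $\Bir(X)$ on the discriminant group; it is trivial for $n=2$. We extend the action of $\Bir(X)$ to $L$ by $gv=\chi(g)v$.

\begin{lem}\label{lem:realise}
Let $v,\sigma$ be as in Theorem \ref{thm:torelli}(4), and let $\alpha\in L$ be orthogonal to both, with $\alpha^2>0$. Let $G\subset O(L)$ be a finite group preserving $\{\pm v\}$, $\C\sigma$ and $\alpha$. Assume that no exceptional vector is orthogonal to $\sigma$ and $\alpha$. Then $G|_{v^\perp}$ is conjugate, by a monodromy Hodge isometry, to a subgroup of $\Bir(X)$ for a projective $X$ with period $\sigma$.
\end{lem}
\begin{proof}
A manifold with period $\sigma$ is projective by Huybrechts' criterion, since $\alpha^2>0$. The group $G$ acts by monodromy Hodge isometries and preserves the chamber containing $\alpha$. Apply Theorem \ref{thm:torelli}(3).
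\end{proof}

From now on, a pair $(G,\chi)$ consists of a finite group and a character with values in $\{\pm1\}$, and $G_0=\ker\chi$. We say that the pair \emph{occurs for $n$} if $G$ embeds in $\Bir_s(X)$ with character $\chi$, for some $X$ of \kn.

\begin{prop}\label{prop:lattice}
Assume $n\geq3$ or $\chi=1$. Then $(G,\chi)$ occurs for $n$ if and only if there are a faithful action of $G$ on $L$ and a primitive $v\in L$ of square $2n-2$ such that:
\begin{enumerate}
\item $gv=\chi(g)v$ for all $g\in G$;
\item $P=T_G(L)\cap v^\perp$ has signature $(3,*)$;
\item $P^\perp$ contains no vector exceptional for $v$.
\end{enumerate}
In this case $S_{G_0}(L)=S_{G_0}(X)$ is negative definite and has no roots.
\end{prop}
\begin{proof}
If $G\subset\Bir_s(X)$, averaging gives an invariant class $\alpha$ in the fundamental exceptional chamber. The space $P\otimes\R$ contains $\alpha$ and the real and imaginary parts of $\sigma_X$. This gives (2) and (3), and the last assertion follows because $S_{G_0}(L)$ is orthogonal to $P$ and $v$.

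Conversely, take $\alpha\in P$ of positive square and a very general period $\sigma$ in $(P\cap\alpha^\perp)\otimes\C$. A vector of $L$ orthogonal to $\alpha$ and $\sigma$ lies in $P^\perp$, so Lemma \ref{lem:realise} applies. An element acting trivially on $v^\perp$ has $\chi=1$, so the action on $v^\perp$ is faithful.
\end{proof}

\section{Lattice theory}\label{sec:lattice}

\subsection{Changing the signature}
Call a negative definite lattice $K$ \emph{split} if $\rk K\geq5$ and $K\otimes\Z_p$ contains $U\otimes\Z_p$ for every $p$. The condition at $p$ is automatic when the $p$-part of $A_K$ has at most $\rk K-3$ generators.

\begin{lem}\label{lem:sign}
\begin{enumerate}
\item Let $B$ have signature $(a,b)$, and let $a',b'\geq0$ satisfy $a'+b'=a+b$ and $a'\equiv a \pmod 4$. There is a lattice $B'\sim B$ of signature $(a',b')$.
\item A negative definite lattice $K$ is split if and only if $K\sim P\oplus U$ for some $P$ of signature $(3,*)$.
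\end{enumerate}
\end{lem}
\begin{proof}
(1) The two real forms have the same determinant and Hasse invariant. Hence there is a rational space of signature $(a',b')$ with the same $p$-adic completions as $B\otimes\Q$. It contains a lattice with the required localisations \cite[72:1 and 81:14]{om}.

(2) Let $K$ be split, and take $K'\sim K$ of signature $(4,\rk K-4)$. It represents $U$ at every place, so a lattice in its genus contains $U$ \cite[102:5]{om}. That lattice has the form $P\oplus U$. The converse is clear.
\end{proof}

We will often use the following construction \cite[1.5.2 and 1.6.1]{nik}. Let $G$ act on a unimodular lattice, fixing pointwise a primitive nondegenerate sublattice $P$. Then $G$ acts trivially on the discriminant group of $M=P^\perp$. If $K$ has the same discriminant form as $P$, then $M\oplus K$ has a unimodular overlattice in which $M$ and $K$ are primitive. The action on $M$ extends to it by the identity on $K$. We call this \emph{replacing $P$ by $K$}. The result is isometric to $L$ or $\Gamma$ when its signature is $(4,20)$ or $(1,25)$.

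\subsection{Invariant and coinvariant lattices}

\begin{lem}\label{lem:isotropic}
Let a finite group $H$ act on $L$, with $S=S_H(L)$ negative definite and without roots. Let $v\in T_H(L)$ have $v^2>0$. If $L\cap(\Z v\oplus S)_\Q$ contains a vector $w$ exceptional for $v$, then $v^2=4$ and both $w$ and $v-w$ are isotropic.
\end{lem}
\begin{proof}
Since $S$ has no roots, $w^2=0$ and $k=(w,v)\in\{1,2\}$. The projection $s$ of $w$ to $S\otimes\Q$ has square $-k^2/v^2$. Choose $h\in H$ with $hs\neq s$. Then $hs-s=hw-w$ is a nonzero vector of $S$, so
\[4\leq|(hs-s)^2|\leq 4k^2/v^2.\]
Thus $k=2$ and $v^2\leq4$. If $v^2=2$, then $v-w$ is a root of $S$. Hence $v^2=4$ and $(v-w)^2=0$.
\end{proof}

The next lemma is standard.

\begin{lem}\label{lem:length}
Let $u$ act on a lattice $B$, with $u^p=1$ for a prime $p\nmid\det B$. The $p$-part of $A_{T_u(B)}$ is elementary, of rank at most $\rk S_u(B)/(p-1)$.
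\end{lem}
\begin{proof}
It is isomorphic to the $p$-part of $A_S$, where $S=S_u(B)$, and $u$ acts trivially on it. So it is a quotient of $S^\vee/(1-u)S^\vee$, and $S^\vee$ is a projective $\Z[\zeta_p]$-module.
\end{proof}

\section{From birational transformations to the Conway group}\label{sec:to}

We recall Conway's description of $\Gamma$ \cite[Chapter 27]{cs}. Let $O^+(\Gamma)$ be the group preserving a positive cone, and let $W$ be generated by the reflections in roots. The group $W$ permutes the chambers simply transitively. A chamber $\mathcal C_0$ has an isotropic Weyl vector $\rho$ with $\rho^\perp/\rho\cong\Lambda$. Its simple roots, the \emph{Leech roots}, are the roots $r$ with $(r,\rho)=1$, and they correspond to the points of $\Lambda$. The stabiliser of $\mathcal C_0$ fixes $\rho$ and is the affine group $Co_\infty=\Lambda\rtimes Co_0$. We obtain a homomorphism
\[\pi\colon O^+(\Gamma)=W\rtimes Co_\infty\longrightarrow Co_\infty\longrightarrow Co_0.\]

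The following lemma is essentially the argument of \cite{ghv}; see \cite{mm,zhe} for the primitivity of the resulting embedding. We give a proof because we need it for a prescribed action on $\Gamma$.

\begin{lem}\label{lem:ghv}
Let a finite group $H$ act faithfully on $L$ and on $\Gamma$. Suppose that $S_H(L)$ and $S_H(\Gamma)$ are isomorphic to the same $H$-lattice $S$, negative definite and without roots. Then $\pi$ is injective on $H$. For the resulting action on $\Lambda$ we have $S_H(\Lambda)\cong S$ equivariantly, and $T_H(\Lambda)\sim T_H(L)$. In particular $\rk T_H(\Lambda)\geq4$.
\end{lem}
\begin{proof}
The lattice $T_H(L)$ has signature $(4,*)$, so there is a negative definite $F\sim T_H(L)$. The lattices $T_H(\Gamma)$ and $U\oplus F$ have the same signature and discriminant form. They are isometric by \cite[Corollary 1.13.3]{nik}. Let $r$ be a root in this copy of $U$. The sublattice $\Z r\oplus S$ is primitive in $\Gamma$, and its only roots are $\pm r$. So a general positive vector of $(T_H(\Gamma)\cap r^\perp)\otimes\R$ lies on exactly one wall. It follows that $H$ preserves a chamber having $r$ as a simple root.

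Conjugation by $W$ does not change $\pi$, so we may assume that this chamber is $\mathcal C_0$. Then $H$ fixes $\langle\rho,r\rangle\cong U$ and acts through $\pi$ on its complement $\Lambda$. This proves the first two claims. Finally, $T_H(\Lambda)$ and $F$ have the same signature and discriminant form, so they lie in the same genus \cite[Corollary 1.9.4]{nik}.
\end{proof}

\begin{thm}\label{thm:embed}
Let $X$ be of \kn{} and let $G\subset\Bir_s(X)$ be finite. There is an embedding $G\subset Co_0$ such that $S_{G_0}(\Lambda)\cong S_{G_0}(X)$ as $G_0$-lattices, and $T_{G_0}(\Lambda)\sim T_{G_0}(L)$ has rank at least $4$. Unless $G=G_0\times\Z/2\Z$, the induced map to $Co_1$ is injective.
\end{thm}
\begin{proof}
Let $P$ be as in Proposition \ref{prop:lattice}. The lattice $M=P^\perp$ has signature $(1,*)$ and contains $v$. By Lemma \ref{lem:sign} there is a negative definite $K\sim P\oplus U$. Replacing $P$ by $K$ gives a faithful action of $G$ on $\Gamma$, with $S_{G_0}(\Gamma)=S_{G_0}(L)$.

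The isometry $\chi(g)g$ fixes $v$, so it lies in $O^+(\Gamma)$. Hence
\[f\colon G\to Co_0,\qquad f(g)=\pi(\chi(g)g),\]
is a homomorphism. By Lemma \ref{lem:ghv}, it is injective on $G_0$ and gives the stated lattices. In particular $-1\notin f(G_0)$. So the normal subgroup $f^{-1}(\pm1)$ meets $G_0$ trivially. If it is trivial, we are done. Otherwise it has order two, $G$ is its direct product with $G_0$, and we embed $G$ as $f(G_0)\times\{\pm1\}$.
\end{proof}

On a projective manifold, the embeddings of all the finite stable subgroups come from a single homomorphism.

\begin{prop}
If $X$ is projective, the group of all stable elements of $\Bir_s(X)$ has a homomorphism to $Co_1$ with torsion-free kernel.
\end{prop}
\begin{proof}
This group acts trivially on $P=NS(X)^\perp\subset L$, which has signature $(3,*)$, and it preserves the positive cone of $NS(X)$. Replace $P$ by a negative definite $K\sim P\oplus U$ and apply $\pi$. By Lemma \ref{lem:ghv}, each finite subgroup maps injectively onto a subgroup of $Co_0$ not containing $-1$.
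\end{proof}

\section{From the Conway group to birational transformations}\label{sec:from}

We start with stable groups. For $n=3$ they are listed in \cite{bmw}. For every other $n$ the condition is local.

\begin{prop}\label{prop:stable}
Let $G\subset Co_0$, $F=T_G(\Lambda)$ and $n\neq3$. There is a faithful stable symplectic birational action of $G$ on some $X$ of \kn, with $S_G(X)\cong S_G(\Lambda)$, if and only if $\rk F\geq4$ and every $F\otimes\Z_p$ has a primitive vector of square $2n-2$. If $\rk F\geq4$, this holds for infinitely many $n$.
\end{prop}
\begin{proof}
Given such an action, we have $F\sim T_G(L)$ as in Lemma \ref{lem:ghv}, and $v\in T_G(L)$. Conversely, choose $T\sim F$ of signature $(4,*)$. After changing $T$ within its genus, it has a primitive vector $v$ of square $2n-2$ \cite[Chapter 9, Section 5]{cas}. Replacing $F$ by $T$ gives an action on $L$. Proposition \ref{prop:lattice} applies to it by Lemma \ref{lem:isotropic}. For the last claim, $T$ has primitive vectors of arbitrarily large square.
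\end{proof}

In the rest of this section $\chi\neq1$. The \emph{$\chi$-eigenlattice} of an action consists of the vectors $x$ with $gx=\chi(g)x$ for all $g\in G$.

\begin{lem}\label{lem:choose}
Let $G$ act faithfully on $L$. Suppose that $P=T_G(L)$ has signature $(3,*)$, the $\chi$-eigenlattice $N$ has signature $(1,*)$, and $S=S_{G_0}(L)$ has no roots. Put $M=P^\perp$. A primitive vector $v$ with $v^2\geq4$ satisfying the conditions of Proposition \ref{prop:lattice} exists if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\rk N\geq2$;
\item[(b)] $N=\Z v$ with $v^2\geq6$;
\item[(c)] $N=\Z v$ with $v^2=4$, and $v$ is not a sum of two isotropic vectors of $M$.
\end{enumerate}
In case {\rm(a)} there are such vectors of arbitrarily large square.
\end{lem}
\begin{proof}
We have $M\otimes\Q=(N\oplus S)\otimes\Q$. If $N$ has rank one, the claim follows from Lemma \ref{lem:isotropic}. Note here that if $v^2=4$ and $v=w+w'$ with $w,w'$ isotropic, then $(w,v)=2$.

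Let $\rk N\geq2$. No root of $M$ is orthogonal to $N$, and the root hyperplanes are locally finite in the positive cone. So the hyperboloid $x^2=1$ in $N\otimes\R$ has a compact subset $\mathcal B$, with nonempty interior, that meets none of them. The forms $w\mapsto2(x,w)^2-w^2$ on $M\otimes\R$ are positive definite, uniformly for $x\in\mathcal B$. Hence there is $c>0$ with $|(x,w)|\geq c$ for all $x\in\mathcal B$ and all nonzero isotropic $w\in M$. The cone over $\mathcal B$ contains primitive vectors $v\in N$ of arbitrarily large square. Once $c^2v^2>4$, no vector of $M$ is exceptional for $v$.
\end{proof}

\begin{defn}\label{defn:datum}
A \emph{Conway datum} for $(G,\chi)$ is a pair $(\varphi,\Delta)$. Here $\varphi\colon G\to Co_\infty$ is a homomorphism injective on $G_0$, and $\Delta$ is a $\varphi(G)$-invariant set of Leech roots forming a union of $ADE$ diagrams, possibly empty. The longest element $w_\Delta$ of the Weyl group of $\Delta$ commutes with $\varphi(G)$. So $G$ acts on $\Gamma$ by
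\begin{equation}\label{eq:action}
g\longmapsto\begin{cases}\varphi(g)&\text{if }g\in G_0,\\ -w_\Delta\,\varphi(g)&\text{if }g\notin G_0.\end{cases}
\end{equation}
We denote by $K$ the invariant lattice of this action and by $N$ its $\chi$-eigenlattice, and we put $M=K^\perp$.
\end{defn}

The action \eqref{eq:action} is faithful, since elements outside $G_0$ exchange the two positive cones. Its twist by $\chi$ lies in $O^+(\Gamma)$ and so fixes a positive vector. Hence $N$ has signature $(1,*)$ and $K$ is negative definite. The group $G_0$ fixes an interior point of $\mathcal C_0$, so $S_{G_0}(\Gamma)$ has no roots.

A pair $(G,\chi)$ has finitely many data up to conjugation in $Co_\infty$. Indeed, $Co_\infty$ has finitely many conjugacy classes of finite subgroups. Moreover, a nonempty $\Delta$ corresponds to a subset of $\Lambda$ of bounded diameter, and so has a finite stabiliser and lies in one of finitely many orbits.

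\begin{thm}\label{thm:criterion}
Let $\chi\neq1$.
\begin{enumerate}
\item The pair $(G,\chi)$ occurs for a given $n\geq3$ if and only if it has a Conway datum with $K$ split, and a primitive $v\in N$ of square $2n-2$ for which $M$ has no exceptional vector.
\item It occurs for some $n$ if and only if it has a Conway datum with $K$ split that satisfies one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Lemma \ref{lem:choose}.
\item It occurs for infinitely many $n$ if and only if it has a Conway datum with $K$ split and $\rk N\geq2$.
\end{enumerate}
\end{thm}
\begin{proof}
Given a datum with $K$ split, write $K\sim P\oplus U$ as in Lemma \ref{lem:sign}. Replacing $K$ by $P$ gives a faithful action on $L$, with invariant lattice $P$ and with the same $M$, $N$ and $S_{G_0}$. Proposition \ref{prop:lattice} and Lemma \ref{lem:choose} show that the three conditions are sufficient.

Conversely, let $G\subset\Bir_s(X)$, and consider the action on $\Gamma$ from the proof of Theorem \ref{thm:embed}. As $\chi\neq1$, we have $P=T_G(L)$. So the invariant lattice of $\Gamma$ is the split lattice $K\sim P\oplus U$, and the $\chi$-eigenlattice $N$ contains $v$. We claim that this action is conjugate to one of the form \eqref{eq:action}.

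Let $R$ be the finite system of roots orthogonal to $N$. Choose $x\in N\otimes\R$ in the positive cone, orthogonal to no other root. A root of $R$ orthogonal to $K$ would lie in $S_{G_0}(\Gamma)$. Hence there is $y\in K\otimes\R$ orthogonal to no root of $R$. For small $\varepsilon>0$, the point $x+\varepsilon y$ lies in the interior of a chamber whose closure contains $x$. After conjugation this chamber is $\mathcal C_0$. The set $\Delta$ of Leech roots orthogonal to $x$ is then a system of simple roots of $R$. The vectors $y$ and $-y$ define opposite Weyl chambers of $R$, so $x-\varepsilon y\in w_\Delta\mathcal C_0$.

An element $g\in G_0$ fixes $x$ and $y$; put $\varphi(g)=g$. If $g\notin G_0$, then $-g$ fixes $x$ and sends $x+\varepsilon y$ to $x-\varepsilon y$; put $\varphi(g)=-w_\Delta g$. In both cases $\varphi(g)$ preserves $\mathcal C_0$ and $x$. So it lies in $Co_\infty$, preserves $\Delta$, and commutes with $w_\Delta$. Since $w_\Delta^2=1$, the map $\varphi$ is a homomorphism, and the claim follows.

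This proves (1). Part (2) follows from (1) and Lemma \ref{lem:choose}. For (3), there are finitely many data, and one with $\rk N=1$ gives at most one value of $n$.
\end{proof}

\begin{oss}
The diagram $\Delta$ cannot be dispensed with. If it is empty, then $\rk K\leq\rk T_{G_0}(\Lambda)$. So $\Delta\neq\emptyset$ for every nonstable group with $\rk T_{G_0}(\Lambda)=4$. This includes the group of order $491520$ and the cyclic groups of orders $18,24,30$ constructed below.
\end{oss}

\section{Extremal groups}\label{sec:extremal}

\begin{thm}\label{thm:bound}
Let $X$ be of \kn{} and let $G\subset\Bir(X)$ be finite. Then $|G|\leq1966080$, and this order is attained for $n=5$. If $G$ is symplectic, then $|G|\leq491520$, and this order is attained exactly for $n=3,5$.
\end{thm}
\begin{proof}
\emph{The bounds.} Let $G_0$ be the subgroup of stable symplectic elements, and put $T=T_{G_0}(L)$. We have $G/G_0\subset\{\pm1\}\times\mu_m$, where $\mu_m$ is the image of $G$ acting on $\C\sigma_X$. By Theorem \ref{thm:embed} and Proposition \ref{prop:hm}, $|G_0|\leq245760$, and $|G_0|\leq30720$ unless $T\sim D_4(-2)$. In that case $T\cong D_4(2)$, because $D_4$ is the only even positive definite lattice of rank $4$ and determinant $4$. This proves the symplectic bound. Equality forces $G/G_0$ to act on $D_4(2)$ by the reflection in $v$. Then $v^2\in\{4,8\}$ and $n\in\{3,5\}$.

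In general $[\Q(\zeta_m):\Q]\leq23$, so $m\leq66$. If $\rk T\geq5$, then $|G|\leq132\cdot6144<1966080$. If $\rk T=4$, then $T\otimes\R$ is spanned by $v$, an invariant positive $(1,1)$-class, and the period plane. As $G$ preserves $T$, we get $m\in\{1,2,3,4,6\}$. The bound follows, unless $T\cong D_4(2)$ and $G/G_0=\{\pm1\}\times\mu_6$. In that case $O(D_4)=W(F_4)$ would have an element of order $6$ fixing a plane pointwise. But no parabolic subgroup of $W(F_4)$ of rank two has an element of order $6$.

\emph{The examples.} Let $F\cong D_4(-2)$ be as in Proposition \ref{prop:sub}(3), and put $S=F^\perp\subset\Lambda$. Identify $D_4^\vee$ with the Hurwitz order $\mathcal O$, so that $D_4=(1+i)\mathcal O$. Then $A_F=\mathcal O/2(1+i)\mathcal O$, with the form $-|x|^2/2$ modulo $2$. Multiplication by a quaternion of norm $3$ is bijective on $A_F$ and changes the sign of this form. So $T=D_4(2)$ has the same discriminant form as $F$.

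It also follows that exactly $24$ of the $48$ classes of odd norm have norm $1$ modulo $4$. These are the classes of the $24$ units. An isometry of $A_F$ therefore permutes the units, commutes with $-1$, and preserves $2\operatorname{Re}(x\bar y)$ modulo $4$. For units $x\neq\pm y$ this number is $0$ or $\pm1$, so it is preserved exactly. Hence $O(A_F)=O(F)$, a group of order $1152$.

The $384$ signed permutations contain a Sylow $2$-subgroup of $O(A_F)$, and they extend to $\Lambda$. Given a $2$-group $H\subset O(T)$, we can therefore glue $S$ to $T$ in such a way that every element of $H$ extends to the resulting lattice $L$. The extensions form a group $G$ of order $245760\,|H|$. The kernel of $G\to H$ is the pointwise stabiliser of $F$ in $Co_0$, whose coinvariant lattice is $S$.

Use the standard coordinates of $D_4$. First take $v=2e_1$, so that $v^2=8$, and let $H$ be generated by the reflection in $v$. Lemma \ref{lem:choose}(b) gives a symplectic group of order $491520$ for $n=5$. Next enlarge $H$ by the quarter turn of the plane $\langle e_3,e_4\rangle$, and take $\alpha=2e_2$ and $\sigma=e_3+\sqrt{-1}\,e_4$. Lemmas \ref{lem:realise} and \ref{lem:isotropic} give a subgroup of $\Bir(X)$ of order $1966080$.

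Finally take $v=e_1-e_2$, so that $v^2=4$, and let $H$ be generated by its reflection. An exceptional vector of $P^\perp$ would project to some $s\in S^\vee$ with $s^2=-1$. As $D_4$ has covering radius $1$, every class of $A_F$ has a representative of square at least $-2$. So $s$ would lift to a nonzero vector of $\Lambda$ of square at least $-3$, which is impossible. This gives the example for $n=3$.
\end{proof}

\begin{thm}\label{thm:notco1}
There is a group $G=(2^{1+8}_+\rtimes\Z/3\Z)\times\Z/2\Z$ which acts faithfully by symplectic birational transformations for infinitely many $n$, and is not isomorphic to a subgroup of $Co_1$.
\end{thm}
\begin{proof}
\emph{The action.} Let $Q=2^{1+8}_+$ be the pointwise stabiliser of $E_8(-2)$ in Proposition \ref{prop:sub}(2), and put $V=Q/Z(Q)\cong\F_2^8$. Choose $u\in Co_0$ of order $3$ normalising $Q$ and acting on $E_8(-2)$ as a rotation in $W(A_2)$. The group $G_0=Q\rtimes\langle u\rangle$ has invariant lattice $E_6(-2)$.

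The group $Q$ acts irreducibly on $S_Q(\Lambda)\otimes\C$, of dimension $16$, and lifts of the elements of $V$ form a basis of its endomorphisms. So the trace $\tau$ of $u$ on this space satisfies $\tau^2=|V^u|$. The trace on $\Lambda$ is $\tau+5\in\{-12,-3,0,6\}$, whence $\tau\in\{1,-8\}$. If $\tau=-8$, then $T_u(\Lambda)$ has rank $6$ and equals $E_6(-2)$, which is not $3$-elementary. Thus $V^u=0$, and $u$ makes $V$ a vector space of dimension $4$ over $\F_4$.

We have $E_6(-1)\sim U^2\oplus A_2$. Replacing $E_6(-2)$ by $U(2)^2\oplus A_2(2)$ gives an action of $G_0$ on $L$. Let $t$ act as $-1$ on one summand $U(2)$ and as $1$ on its orthogonal complement. This is an isometry of $L$ commuting with $G_0$. Lemma \ref{lem:choose}(a) applies to $G=G_0\times\langle t\rangle$, with $N=U(2)$.

\emph{There is no embedding in $Co_1$.} Suppose that there is one. Let $\tilde Q$ and $Z$ be the preimages in $Co_0$ of $Q$ and of its centre $\langle z\rangle$, and lift $u$ to an element of order $3$. Every $x\in Q$ commutes with some $a,b\in Q$ such that $[a,b]=z$. A lift of $x$ then commutes with the commutator of lifts of $a$ and $b$. So $Z$ is central in $\tilde Q$, and the commutator is a bilinear map $V\times V\to Z$. It follows that $Z=\{\pm1,\pm\tilde z\}$ for an involution $\tilde z$, and that $u$ centralises $Z$.

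The eigenspaces of $\tilde z$ on $\Lambda\otimes\C$ have dimensions $8,16$ or $12,12$. On each eigenspace $E$, the commutator defines a $u$-invariant alternating form $\beta_E$ on $V$, of rank $2r$ say. Every $\tilde Q$-submodule of $E$ has dimension divisible by $2^r$. The sum of the two forms is the commutator form of $Q$, which is nondegenerate.

We claim that $r\in\{0,4\}$ if $\dim E\geq12$. Let $V_0\cong\F_4^{4-r}$ be the radical of $\beta_E$. By Proposition \ref{prop:hm}, the kernel of $\tilde Q\to GL(E)$ has order at most $4$. It meets $Z$ in a group of order $2$, and its image in $V$ is an $\F_4$-subspace. So it is contained in $Z$. The preimage of $V_0$ in $\tilde Q$ thus acts on $E$ through an abelian extension of $V_0$ by $\{\pm1\}$. By coprime action of $u$, this extension splits $u$-equivariantly. Hence $V_0$ acts faithfully on $E$, commuting with $\tilde Q$. The characters of $V_0$ in $E$ generate its dual group and form a $u$-invariant set. So there are at least $3(4-r)$ of them, and
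\[3(4-r)2^r\leq\dim E\leq16.\]
This excludes $r=1,2,3$.

Now $r=4$ requires $\dim E=16$. Since the sum of the two forms is nondegenerate, the claim shows that there is an eigenspace $E$ with $\dim E=16$ and $r=4$. The group $\tilde Q$ acts irreducibly on it. A lift $\tilde t$ of $t$ commutes with $\tilde Q$ up to a character $V\to\{\pm1\}$, and so preserves $E$. As $\beta_E$ is nondegenerate, there is $q\in\tilde Q$ such that $\tilde tq^{-1}$ commutes with $\tilde Q$ on $E$. It then acts on $E$ as $\pm1$. The pointwise stabiliser of $E$ has order $2$ by Proposition \ref{prop:hm}, so $\tilde tq^{-1}\in Z$. This gives $t\in Q$, a contradiction.
\end{proof}

\section{Classification of the orders}\label{sec:orders}

\begin{thm}\label{thm:orders}
A positive integer is the order of a symplectic birational transformation of some manifold of \kn{} if and only if it belongs to
\[\{1,2,\dots,12,14,15,18,24,30\}.\]
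The orders $18,24,30$ occur only for nonstable transformations.
\end{thm}

By Theorem \ref{thm:embed} and Propositions \ref{prop:stable} and \ref{prop:frame}(1), the orders of stable transformations are exactly $1,\dots,12,14,15$. The square of any transformation is stable. So the theorem follows from the next two lemmas.

\begin{lem}
The orders $18$, $24$ and $30$ occur.
\end{lem}
\begin{proof}
Let $\omega=e^{2\pi i/3}$. We use three smooth cubic fourfolds $Y$, each with an antiholomorphic automorphism $c$.
\begin{itemize}
\item On $x_0^3+\dots+x_5^3=0$, let $c(x)=(\omega\bar x_5,\bar x_0,\dots,\bar x_4)$. Then $c^6$ is diagonal with entries alternating between $\omega$ and $\bar\omega$. So $c$ has order $18$.
\item Let $f=x_1^2x_2-x_0^3-x_0x_2^2$ and $D=\omega\operatorname{diag}(1,i,-1)$. On $f(x)+f(y)=0$, let $c(x,y)=(D\bar y,\bar x)$. Then $c^2=\operatorname{diag}(D,\bar D)$ has order $12$. So $c$ has order $24$.
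\item On $x_0^3+x_1^3+\sum_{j=1}^5y_j^3=\sum_{j=1}^5y_j=0$, let $c(x_0,x_1,y)=(\omega\bar x_1,\bar x_0,\gamma\bar y)$, where $\gamma$ is a $5$-cycle. Then $c^2$ has order $15$. So $c$ has order $30$.
\end{itemize}
The lattice $H^4_{\rm prim}(Y,\Z)(-1)$ is the orthogonal complement of a copy of $A_2$ in $L$. The map $c$ preserves the orientation of $Y$ and the square of the hyperplane class. So $c^*$ extends to an isometry $g$ of $L$ fixing $A_2$. It exchanges $H^{3,1}$ and $H^{1,3}$, and hence acts as a reflection on the corresponding positive real plane. In particular $c^2$ is symplectic. As $\operatorname{Aut}(Y)$ acts faithfully on $H^4$, the order of $g$ is that of $c$.

Thus $T_g(L)$ has signature $(3,*)$, and $N=\ker(g+1)$ has signature $(1,*)$. The lattice $S_{g^2}(L)$ consists of primitive Hodge classes, so it has no roots by Voisin's theorem (see \cite[Section 2]{lz}). By Laza and Zheng \cite[Theorem 1.8]{lz}, a smooth cubic fourfold with a symplectic automorphism of order $9$, $12$ or $15$ has transcendental lattice $A_2(3)$, $A_1(3)^2$ or $A_2(5)$ respectively, in our sign convention. The primitive $(-1)$-eigenvector of $g$ in this lattice lies in $N$ and has square at least $6$. So (a) or (b) of Lemma \ref{lem:choose} holds for $\langle g\rangle$ with $\chi(g)=-1$.
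\end{proof}

\begin{lem}
The orders $16$, $20$, $22$ and $28$ do not occur.
\end{lem}
\begin{proof}
Let $g\in\Bir_s(X)$ have one of these orders, so that $\chi(g)=-1$. We let it act on $L$. Put $h=g^2$ and $T=T_h(L)$, and let $z$ be the involution in $\langle g\rangle$. Theorem \ref{thm:embed} allows us to apply the appendix to the powers of $h$. For even $d$, the cyclotomic polynomial $\Phi_d$ has even multiplicity in the characteristic polynomial of a square. By Proposition \ref{prop:frame}(2), this excludes order $28$. It also shows that $\rk T=4$ in the other cases, and that for order $20$ the Frame shape of $h$ is $2^210^2$ or $1^32^{-2}5^110^2$. So $g$ acts on $T$ as the reflection in $v$, and $-1$ is a simple eigenvalue of $g$.

\emph{Order $16$.} On $S_z(L)$ the characteristic polynomial of $g$ is a power of $\Phi_{16}$. As $W(E_8)$ has no element of order $16$, Proposition \ref{prop:sub}(1) gives $S_z(L)\cong BW_{16}(-1)$ and $T_z(L)\cong U^4(2)$. The determinant of $g$ on $U^4$ is $-1$. So its action on the discriminant group $U^4/2U^4$ has nontrivial Dickson invariant. By gluing, this action also comes from $O(BW_{16})$. That group is perfect, a contradiction.

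\emph{Order $20$, with $h$ of shape $2^210^2$.} Put $y=g^5$. We have $S_z(L)\cong D_{12}^+(-2)$, so gluing gives a $y$-equivariant isomorphism
\[S_z(L)/2S_z(L)\cong T_z(L)/2T_z(L).\]
Since $y^2=-1$ on $S_z(L)$, the map $1-y$ has rank $6$ on the left. On $T_z(L)$, of rank $12$, the isometry $y$ is an involution. Its $(-1)$-eigenspace has dimension $1+4b$, where $b$ is the multiplicity of $\Phi_{10}$ for $g$. So one of its eigenspaces has dimension at most $5$. Hence $1-y\equiv1+y$ has rank at most $5$ on the right, a contradiction.

\emph{The remaining two cases.} For order $20$ put $p=5$ and $u=g^4$. For order $22$ put $p=11$ and $u=g^2$. Then $T=T_u(L)$, and Proposition \ref{prop:frame}(3) gives $A_T\cong(\Z/p\Z)^a$, with $a=3$ and $a=2$ respectively. The reflection in $v$ preserves $T$, so $v^2$ divides $2p$. As $n\geq3$, we get $v^2=2p$.

Let $y=g^p$, of order $4$ or $2$, and let $B^\pm=\ker(y\mp1)\subset L$. These lattices are unimodular at all odd primes. We have $T_u(B^-)=\Z v$ and $T_u(B^+)=T\cap v^\perp$. Write $\rk S_u(B^\pm)=(p-1)b^\pm$. The Frame shape of $h$ gives $b^++b^-=a$. Lemma \ref{lem:length} gives $b^-\geq1$ and $b^+\geq a-1$. Hence $C=S_u(B^-)$ has rank one over $\Z[\zeta_p]$.

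For $p=5,11$, the ring $\Z[\zeta_p]$ is principal, the prime $2$ is inert in it, and the totally positive units of the real subfield are squares. The odd part of $A_C$ has order $p$, so $A_C\cong\Z[\zeta_p]/2^k(1-\zeta_p)$ for some $k\geq0$. The form on $C$ is $-\operatorname{Tr}(\lambda x\bar x')$ with $\lambda$ totally positive, and $A_C$ determines $\lambda$ up to a totally positive unit. Therefore $C\cong A_{p-1}(-2^k)$.

The $p$-parts of the discriminant groups of $\Z v$ and $C$ have generators of squares $2/p$ and $2^k/p$ modulo $\Z$. They are anti-isometric, so $-2^{k-1}$ is a square modulo $p$. Thus $k$ is even if $p=11$, and odd if $p=5$. On the other hand, $B^-$ and $\Z v\oplus C$ agree over $\Z_2$, and $A_{B^-}$ is killed by the order of $y$. So $k\leq1$ if $p=11$, and $k\leq2$ if $p=5$.

For $p=11$ we get $k=0$. Then $C\subset S_u(L)$ contains roots, a contradiction.

For $p=5$ we get $k=1$, so $B^-$ is $2$-elementary. If $x\in T_z(L)^\vee$, then $(x-yx)/2\in(B^-)^\vee$, and hence $x-yx\in B^-$. So $y$ acts trivially on the discriminant group of $T_z(L)$, and therefore on that of $S_z(L)\cong E_8(-2)$. But $y^2=-1$ on $S_z(L)$, so $1-y$ has rank $4$ on $E_8/2E_8$. This is again a contradiction.
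\end{proof}

\appendix
\section{Sublattices and isometries of the Leech lattice}

The first statement is read from the classification of H\"ohn and Mason \cite[Table 1]{hm}.

\begin{prop}\label{prop:hm}
Let $H\subset Co_0$ and $r=\rk T_H(\Lambda)$. Then $|H|\leq2$ if $r\geq16$, $|H|\leq4$ if $r\geq12$, and $|H|\leq6144$ if $r\geq5$. If $r=4$, then $|H|\leq30720$, unless $T_H(\Lambda)\cong D_4(-2)$, in which case $|H|\leq245760$.
\end{prop}

An isometry has Frame shape $\prod d^{m_d}$ if its characteristic polynomial is $\prod(x^d-1)^{m_d}$. The $42$ classes of $Co_0$ fixing a sublattice of rank at least $4$ are tabulated in \cite{chvz}, and their invariant lattices were found in \cite{hl}.

\begin{prop}\label{prop:frame}
Consider the elements $h\in Co_0$ with $r=\rk T_h(\Lambda)\geq4$.
\begin{enumerate}
\item Their orders are exactly $1,\dots,12,14,15$. If the order is at least $9$, then $r=4$.
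\item The Frame shape is $1^12^17^114^1$ for order $14$, and $1^211^2$ for order $11$. It is $1^22^14^18^2$ for order $8$ with $r>4$. For order $10$ it is one of
\[1^22^15^{-2}10^3,\qquad1^{-2}2^35^210^1,\qquad2^210^2,\qquad1^32^{-2}5^110^2.\]
\item If $r=4$ and $h$ has order $5$ or $11$, the discriminant group of $T_h(\Lambda)$ is $(\Z/5\Z)^3$ or $(\Z/11\Z)^2$ respectively.
\end{enumerate}
\end{prop}

For the remaining facts see \cite{atlas}, \cite[Chapters 4 and 10]{cs} and the appendix of \cite{mon}.

\begin{prop}\label{prop:sub}
\begin{enumerate}
\item The coinvariant lattice of an involution $z\neq-1$ of $\Lambda$ is $E_8(-2)$, $D_{12}^+(-2)$ or $BW_{16}(-1)$. In the last case $T_z(\Lambda)\cong E_8(-2)$. The group $O(BW_{16})=2^{1+8}_+.\Omega_8^+(2)$ is perfect. Elements of order $3$ in $Co_0$ have trace $-12$, $-3$, $0$ or $6$.
\item If $T_z(\Lambda)\cong E_8(-2)$, the centraliser of $z$ acts on this lattice as the rotation subgroup of $W(E_8)$, with kernel $2^{1+8}_+$.
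\item The vectors of $\Lambda$ supported on four given coordinates form a lattice $F\cong D_4(-2)$. The monomial group $2^{12}{:}M_{24}$ induces all signed permutations of these coordinates. The pointwise stabiliser of $F$ in $Co_0$ is $2^8{:}M_{20}$. It has order $245760$ and invariant lattice $F$.
\end{enumerate}
\end{prop}

\end{document}
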